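\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\fii}{\varphi}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Nodal geometry of linkless graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Suppose that a 4-connected graph has a linkless embedding in space, and that the second eigenvalue of a Schr\"odinger operator on it has multiplicity four. We prove that the four eigenfunctions draw the graph in the 3-sphere with no crossings and with all linking numbers equal to zero. This answers the question of Lov\'asz and Schrijver on linkless nullspace embeddings. As an application we obtain a version of Tutte's spring theorem in $\R^3$.
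\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite, simple, connected graph. A \textit{Schr\"odinger operator} on $G$ is a real symmetric matrix $M=(m_{vw})_{v,w\in V}$ whose off-diagonal entries are negative on the edges and zero elsewhere. Nothing is required of the diagonal. We write $\la_1<\la_2\leq\dots$ for its eigenvalues.

Suppose that $\la_2$ has multiplicity $d$. Choose a basis $x_1,\dots,x_d$ of its eigenspace and put
\[ u(v)=(x_1(v),\dots,x_d(v))\in\R^d. \]
The \textit{nullspace drawing} of $G$ places each vertex $v$ at the point $u(v)/|u(v)|$ of $S^{d-1}$, and draws each edge as the shortest arc between its ends. It is defined if no $u(v)$ is zero and no edge has antipodal ends. A change of basis only moves the drawing by a homeomorphism of the sphere. Lov\'asz and Schrijver \cite{LS99} proved that if $G$ is 3-connected and planar and $d=3$, then the nullspace drawing is an embedding of $G$ in $S^2$.

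One dimension higher, the role of planarity is played by the following notion. As in \cite{RST}, a tame embedding of $G$ in $S^3$ is called \textit{linkless} if any two disjoint cycles have linking number zero. The Colin de Verdi\`ere number $\mu(G)$ is at most 3 exactly for the planar graphs \cite{CdV}, and at most 4 exactly for the graphs that have a linkless embedding \cite{LS98}. In particular every non-planar graph of the latter kind carries an operator with $d=4$. The proof in \cite{LS98} does not produce an embedding, and it has been an open question whether the nullspace drawing is one when $G$ is 4-connected; see \cite{LS17,SS}. Schrijver and Sevenster \cite{SS} showed that these operators always have the Strong Arnold Property. To our knowledge it was not known even that different vertices go to different points.

\begin{theorem}\label{mainthm}
Let $G$ be a 4-connected graph that has a linkless embedding. If $M$ is any Schr\"odinger operator on $G$ for which $\la_2$ has multiplicity 4, then the nullspace drawing is defined, and it is a linkless embedding of $G$ in $S^3$.
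\end{theorem}

\begin{remark}
\begin{itemize}
\item Three-connectedness is not enough. Join two new vertices to the same triangle of $K_5$. The resulting graph becomes planar after one vertex is deleted, so it has a linkless embedding. The matrix written down in Section~\ref{tuttesec}, with all weights equal, has $d=4$ and sends the two new vertices to the same point.

\item The theorem turns a single matrix into a test. Given any operator with $d=4$ on a 4-connected graph, either its drawing is a linkless embedding, or the graph has no linkless embedding at all.

\item The question has also been asked in a stronger form, in which the drawing should be \textit{flat}: each cycle should bound a disc whose interior misses the graph. We do not prove this stronger statement.
\end{itemize}
\end{remark}

Lin, Lippner, Mangoubi and Yau \cite{LLMY} bounded the number of strong nodal domains on a 3-connected graph in terms of its genus. Their idea is that the equation at a node forces the node to touch domains of both signs. After the domains are contracted, the nodes and the domains form a bipartite minor, which the connectivity makes dense and the embedding keeps sparse. For planar graphs this kind of argument goes back to van der Holst \cite{vdH}. We run it in space, where Euler's formula is replaced by the fact that $K_{4,4}$ has no linkless embedding. We apply it to eigenfunctions, and also to the solution of $Mg=\ell$, where $\ell$ is a linear relation that would describe a crossing in the drawing.

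The second ingredient is an odd map defined on the unit sphere of the eigenspace, as in \cite{LS98}. There the Borsuk--Ulam theorem shows that no such map exists when $d=5$. For $d=4$ the map does exist, and its degree is odd. We show that a crossing would make this degree zero, and that multiplying the linking numbers of the drawing by this degree gives those of a linkless embedding.

Tutte \cite{Tutte} proved that a 3-connected planar graph is drawn without crossings if one face is pinned to a convex polygon and the edges act as springs. The analogous statement for general graphs in $\R^3$ is false \cite{CDL}. Alexa \cite{Alexa} obtained a version for tetrahedral meshes with no $K_6$ or $K_{3,3,1}$ minor. Straight-line linkless embeddings are known to exist by the work of Stanfield \cite{Stanfield}. Our second result says that springs find one, with no mesh structure assumed.

\begin{theorem}\label{tuttethm}
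Let $G$ be a 4-connected graph that has a linkless embedding, and let $Q$ be a clique of four vertices such that $G-Q$ is connected. Give the edges arbitrary positive weights. Pin $Q$ to the vertices of a tetrahedron in $\R^3$, and put every other vertex at the weighted barycenter of its neighbors. Then the resulting straight-line drawing is a linkless embedding.
\end{theorem}

\section{Nodal bookkeeping}

From now until Section~\ref{tuttesec}, $G$ and $M$ are as in Theorem~\ref{mainthm}. Having a linkless embedding is preserved by taking minors, and $K_{4,4}$ has none \cite{RST}. Hence $G$ has no $K_{4,4}$ minor.

Shifting the diagonal, we may assume that $\la_2=0$. Let $K=\ker M$, and let $\pi$ be a positive eigenfunction of $\la_1$. Then $K\perp\pi$. Moreover $(f,Mf)\geq0$ for every $f\perp\pi$, with equality only if $f\in K$.

We identify a set of vertices with the subgraph it induces, and $\partial A$ denotes the set of vertices outside $A$ that have a neighbor in $A$. For $f\in\R^V$ put
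\[ P(f)=\{v: f(v)>0\},\qquad N(f)=\{v:f(v)<0\}. \]
The components of these two sets are the (strong nodal) \textit{domains} of $f$, and the zeros of $f$ are its \textit{nodes}. We call $f$ \textit{split} if $P(f)$ or $N(f)$ has more than one component. A node is \textit{deep} if all of its neighbors are nodes. The set of deep nodes of $f$ is denoted by $I(f)$.

For a domain $T$ of $f$, let $f_T$ be equal to $|f|$ on $T$ and to zero elsewhere. As in Duval and Reiner \cite{DR}, we have
\[ (f_T,Mf_T)=\sum_{v\in T}f(v)\,(Mf)(v)-\sum_{v\in T,\ w\notin T}m_{vw}f(v)f(w). \]
Every term of the last sum is non-negative. Therefore
\begin{equation}\label{restrict}
\begin{array}{c}
\mbox{if $f\cdot Mf\leq0$ on $T$, then $(f_T,Mf_T)\leq0$,}\\[2pt]
\mbox{and equality forces $f=0$ on $\partial T$.}
\end{array}
\end{equation}

The next lemma is essentially due to van der Holst; see \cite{vdH,HLS}.

\begin{lemma}\label{vdhlemma}
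Let $f_1,\dots,f_r$, $r\geq2$, be non-negative functions whose supports are pairwise disjoint and non-adjacent. Suppose that $(f_i,\pi)=1$ and $(f_i,Mf_i)\leq0$ for all $i$. Then $(f_i,Mf_i)=0$ for all $i$, and there is a function $\beta\geq0$ such that $Mf_i=-\beta$ and $\partial\supp f_i=\supp\beta$ for all $i$.
\end{lemma}

\begin{proof}
For $i\neq j$ the function $f_i-f_j$ is orthogonal to $\pi$, and its energy is $(f_i,Mf_i)+(f_j,Mf_j)\leq0$. So both terms vanish and $f_i-f_j\in K$. Thus $-\beta=Mf_i$ does not depend on $i$. As $Mf_j$ vanishes on $\supp f_i$, the function $\beta$ vanishes on every support. Outside $\supp f_i$, the function $Mf_i$ is negative on $\partial\supp f_i$ and zero elsewhere.
\end{proof}

\begin{defin}
A \textit{book} consists of three non-empty connected sets $D_1,D_2,D_3$, pairwise disjoint and non-adjacent, such that each $D_i$ is the support of a function $\fii_i\geq0$ with $(\fii_i,\pi)=1$ and $(\fii_i,M\fii_i)\leq0$. The sets $D_i$ are its \textit{pages}. By Lemma~\ref{vdhlemma} they have a common boundary $S$, which we call the \textit{spine}. The \textit{weight} of the book is $\beta=-M\fii_i$, and its \textit{plane} is $K_0=\{\sum c_i\fii_i:\sum c_i=0\}\leq K$.
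\end{defin}

\begin{claim}\label{bookclaim}
In every book $|S|\geq4$ and $V=S\cup D_1\cup D_2\cup D_3$. The plane $K_0$ consists of those $x\in K$ that vanish on $S$. There are only finitely many books.
\end{claim}

\begin{proof}
The pages are components of $G-S$. Since $G$ is 4-connected, every component of $G-S$ has at least four neighbors in $S$. Each vertex of $S$ is adjacent to all three pages, so a fourth component would give a $K_{4,4}$ minor.

The function $\fii_i$ is a positive null vector of the block of $M$ on $D_i$. By the Perron--Frobenius theorem it spans the kernel of this block. So $\fii_i$ is determined by $D_i$, and the number of books is finite. It also follows that any $x\in K$ vanishing on $S$ has the form $\sum c_i\fii_i$, and then $\sum c_i=(x,\pi)=0$.
\end{proof}

\begin{lemma}\label{domainlemma}
Let $x\in K$ be non-zero.
\begin{enumerate}
\item The sets $P(x)$ and $N(x)$ are non-empty, and every vertex of $\partial\supp x$ has neighbors in both.
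\item If $x$ is split, then it has exactly three domains. They are the pages of a book, and $x$ lies in the plane of this book.
\item Suppose that $x$ is not split. Let $T\subset I(x)$ be a domain of some function $f$ such that $f\cdot Mf\leq0$ on $T$. Then $P(x)$, $N(x)$, $T$ are the pages of a book, $f$ vanishes on its spine, and $Mf_T$ is a multiple of its weight. In particular $T=I(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from $x\perp\pi$ and from the equation $Mx=0$ at the nodes.

For the second part, suppose that there are at least two positive domains. We apply Lemma~\ref{vdhlemma} to the normalized functions $x_D$ of these domains. It gives equality in (\ref{restrict}), so no edge joins $P(x)$ to $N(x)$. Hence any three domains of $x$ form a book, and $x$ vanishes on its spine. Claim~\ref{bookclaim} gives the rest. Negative domains are treated in the same way.

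In the third part $T$ is not adjacent to $\supp x$. Apply Lemma~\ref{vdhlemma} to the normalizations of $f_T$ and $x_{P(x)}$. We get equality in (\ref{restrict}) for both functions. So $f=0$ on $\partial T$, and no edge joins $P(x)$ to $N(x)$. Thus the three sets form a book. By Claim~\ref{bookclaim} every other vertex lies on the spine, and such a vertex is not deep.
\end{proof}

Split eigenfunctions do occur, for instance on $K_{2,2,3}$. They are the ``broken'' vectors of Kalu\v{z}a and Tancer \cite{KT}. What matters for us is that they lie in finitely many subspaces of codimension two in $K$.

We shall need to perturb eigenfunctions without creating new domains. Call $f\in\R^V$ \textit{admissible} if $P(f)$ and $N(f)$ are non-empty, and either both are connected, or one of them is connected and $f$ vanishes on the spine of a book. By Lemma~\ref{domainlemma} every non-zero element of $K$ is admissible.

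\begin{defin}
For non-zero $x\in K$, let $H(x)$ be the space of those $f\in\R^V$ for which $Mf=0$ on $I(x)$, and $(\beta,f)=0$ for the weight $\beta$ of every book whose plane contains $x$.
\end{defin}

We have $K\leq H(x)$, because every weight lies in the range of $M$. Also
\begin{equation}\label{semicont}
H(x)\leq H(x')\quad\mbox{for all $x'\in K$ close enough to $x$.}
\end{equation}
Indeed, such an $x'$ satisfies $I(x')\subset I(x)$, and it avoids each of the finitely many planes that do not contain $x$.

\begin{lemma}\label{admissiblelemma}
Let $x\in K$ be non-zero. If $f\in H(x)$ is positive on $P(x)$ and negative on $N(x)$, then $f$ is admissible.
\end{lemma}

\begin{proof}
Suppose first that $x$ is split, and consider its book. On each page $f$ has the sign of $x$. Since $(\beta,f)=0$, on the spine $f$ either vanishes or takes both signs. In the first case $f$ has the same three domains as $x$. In the second case $P(f)$ and $N(f)$ are connected, because every vertex of the spine is adjacent to every page.

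Now let $x$ be not split, and suppose that $P(f)$, say, has a component $T$ other than the one containing $P(x)$. Then $T$ avoids $\supp x$. It also avoids $\partial\supp x$, whose vertices are adjacent to $P(x)$. So $T\subset I(x)$, and $Mf=0$ on $T$. By the third part of Lemma~\ref{domainlemma}, $f$ vanishes on the spine of the book with pages $P(x),N(x),T$. Then $N(f)=N(x)$, which is connected.
\end{proof}

A crossing in the drawing is a linear relation among the vectors $u(v)$, with at most one edge on each side. The following lemma says that such a relation can always be violated inside $H(x)$.

\begin{lemma}\label{relationlemma}
Let $\ell\in\R^V$ be a non-zero function such that each of $P(\ell)$ and $N(\ell)$ is empty, a single vertex, or the two ends of an edge. Then for every non-zero $x\in K$ there is a $\psi\in H(x)$ with $(\ell,\psi)>0$.
\end{lemma}

\begin{proof}
Suppose not, so that $\ell\perp H(x)$. Observe that $\ell$ is not a multiple of the weight of a book, since a weight has at least four positive entries.

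If $x$ is split, then it lies in the plane of exactly one book, and $I(x)$ is empty. Hence $H(x)^\perp$ is spanned by the weight of this book, which is impossible.

So $x$ is not split. If $x$ lies in the plane of a book, then it vanishes on one of the pages, say on $D_3$. In this case $D_3\subset I(x)$ and $\beta=-M\fii_3$. It follows that in all cases
\[ \ell=Mg\quad\mbox{for some non-zero $g$ supported in $I(x)$.} \]
We study the domains of $g$.

Every positive domain $T$ of $g$ meets $P(\ell)$. Otherwise $g\cdot Mg\leq0$ on $T$. The third part of Lemma~\ref{domainlemma} then gives $T=I(x)$, so $g=g_T$, and $\ell$ is a multiple of a weight. In the same way every negative domain of $g$ meets $N(\ell)$. Since $P(\ell)$ and $N(\ell)$ are cliques, $g$ has at most one domain of each sign.

Both signs occur. If $N(g)$ were empty, then $Mg$ would be negative on $\partial P(g)$. So $\partial P(g)\subset N(\ell)$ would be a set of at most two vertices separating $P(g)$ from $\supp x$. The case where $P(g)$ is empty is symmetric.

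Next, every $v\in\partial\supp g$ is adjacent to both $P(g)$ and $N(g)$. For suppose that $v$ has no neighbor in $N(g)$. Then $\ell(v)=(Mg)(v)<0$. But $N(g)$ also contains a vertex of $N(\ell)$, and this vertex is adjacent to $v$, a contradiction. The other sign is again symmetric.

Finally, $\supp g$ and $\supp x$ are disjoint and non-adjacent. By 4-connectedness and Menger's theorem, there are four disjoint paths from $\partial\supp g$ to $\partial\supp x$ that avoid both supports. (Some of them may be single vertices.) Each path is adjacent to each of the four disjoint connected sets $P(g)$, $N(g)$, $P(x)$, $N(x)$. Contracting the paths and these sets gives a $K_{4,4}$ minor, a contradiction.
\end{proof}

\section{Nodal topology}

Let $Y$ be the set of those $w\in\R^V$ for which $\sum_v|w(v)|=1$ and each of $P(w)$, $N(w)$ is empty, a single vertex, or the two ends of an edge. This is a 3-dimensional simplicial complex, the \textit{deleted join} of $G$ \cite{Mat}. Describing the points of $G$ by their barycentric coordinates, we can write each $w\in Y$ as
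\[ w=tp-(1-t)q,\qquad 0\leq t\leq1, \]
where $p$ and $q$ lie in disjoint closed cells of $G$. For $f\in\R^V$ let
\[ Y(f)=\{w\in Y: P(w)\subset P(f),\ N(w)\subset N(f)\}. \]
This is the join of the graphs $P(f)$ and $N(f)$. If $f\in Y$, then $Y(f)$ is a simplex.

The join of a $k$-connected and an $l$-connected complex is $(k+l+2)$-connected, where $(-1)$-connected means non-empty \cite{Mat}. So $Y(f)$ is simply connected if $f$ is admissible, and it is 2-connected if in addition $f$ is not split.

Let $e:G\to\R^4\setminus\{0\}$ be a continuous map whose radial projection to $S^3$ is a tame embedding. Then
\[ \gamma_e(w)=t\,e(p)-(1-t)\,e(q) \]
defines an odd continuous map $Y\to\R^4\setminus\{0\}$. For disjoint cycles $C$ and $D$, the join $C*D\subset Y$ is a 3-sphere, and
\begin{equation}\label{linking}
\deg\bigl(\gamma_e|_{C*D}\bigr)=\pm\lk_e(C,D).
\end{equation}
This is a standard formula \cite{DG}: the preimages of a generic direction $y$ correspond to the crossings of $C$ with the spherical cone over $D$ with apex $y$.

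From now on $e$ denotes a fixed \textit{linkless} embedding of $G$ in $S^3$. The group $H_3(Y(f))\cong H_1(P(f))\otimes H_1(N(f))$ is generated by the classes of spheres $C*D$. Hence (\ref{linking}) shows that
\begin{equation}\label{degzero}
\deg(\gamma_e\circ h)=0\quad\mbox{for every $f$ and every continuous $h:S^3\to Y(f)$.}
\end{equation}

\begin{defin}
Let $(f_a)_{a\in A}$ be a continuous family in $\R^V$. A \textit{selection} for this family is a continuous map $w:A\to Y$ such that $w(a)\in Y(f_a)$ for all $a$.
\end{defin}

Below we use the basic facts on the dimension and the triangulation of semialgebraic sets \cite{BCR}.

\begin{lemma}\label{homotopylemma}
Let $\Sigma$ be a semialgebraic set homeomorphic to $S^3$, and let $(f_a)$, $a\in\Sigma\times[0,1]$, be a continuous semialgebraic family of admissible functions. Suppose that the set of those $a$ for which $f_a$ is split has dimension at most 2. If $w_0$ and $w_1$ are selections over $\Sigma\times\{0\}$ and $\Sigma\times\{1\}$, then $\deg(\gamma_e\circ w_0)=\deg(\gamma_e\circ w_1)$.
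\end{lemma}

\begin{proof}
Triangulate $\Sigma\times[0,1]$ so that the two ends are subcomplexes, and $P(f_a)$ and $N(f_a)$ are constant on each open simplex. Let $Y_\sigma$ be the value of $Y(f_a)$ on the open simplex $\sigma$. If $\tau$ is a face of $\sigma$, then $Y_\tau\subset Y_\sigma$ by continuity.

We extend $w_0$ and $w_1$ to a selection $w$ over the 3-skeleton, one simplex at a time in order of increasing dimension. When we reach $\sigma$, its boundary has already been mapped into $Y_\sigma$. If $\dim\sigma\leq2$, then the map extends to $\sigma$ because $Y_\sigma$ is non-empty and simply connected. If $\dim\sigma=3$, then the functions over $\sigma$ are not split, so $Y_\sigma$ is 2-connected and the map extends again.

The boundary of a 4-simplex $\sigma$ is now mapped into $Y_\sigma$. By (\ref{degzero}), the map $\gamma_e\circ w$ extends over $\sigma$ with values in $\R^4\setminus\{0\}$. We have obtained a homotopy between $\gamma_e\circ w_0$ and $\gamma_e\circ w_1$.
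\end{proof}

Let us take the basis $x_1,\dots,x_4$ to be orthonormal. We identify $y\in\R^4$ with the eigenfunction $v\mapsto\langle y,u(v)\rangle$, so that $S^3$ becomes the unit sphere of $K$.

\begin{lemma}\label{oddlemma}
The family of all $x\in S^3\subset K$ has a selection $s$ for which $\Phi=\gamma_e\circ s$ has odd degree.
\end{lemma}

\begin{proof}
The hyperplanes $\{x:x(v)=0\}$, taken for $u(v)\neq0$, cut $S^3$ into cells on which the signs are constant. Let us take a centrally symmetric barycentric subdivision of these cells. By Lemma~\ref{domainlemma} the split vectors lie on finitely many great circles, so they only occur on simplices of dimension at most 1. Hence we can build $s$ simplex by simplex as in the previous proof. Since $Y(-x)=-Y(x)$, we may define it on one simplex of each antipodal pair and extend it by $s(-x)=-s(x)$. Then $\Phi$ is odd, and by Borsuk's theorem so is its degree.
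\end{proof}

There is also an explicit way to make selections. If $w\in Y$ and $f\in\R^V$ satisfy $(w,f)>0$, then the function
\[ v\mapsto w(v)\max\{0,\,w(v)f(v)\} \]
is not identically zero. Let $r(w,f)$ be this function divided by the sum of the absolute values of its entries. It depends continuously on $w$ and $f$, and
\begin{equation}\label{retract}
r(w,f)\in Y(w)\cap Y(f).
\end{equation}

\section{Proof of Theorem~\ref{mainthm}}

The proof has two steps. First we exclude crossings, and then we compute the linking numbers.

\begin{lemma}\label{nocrossing}
For every $\ell\in Y$ we have $\sum_v\ell(v)u(v)\neq0$.
\end{lemma}

\begin{proof}
Suppose that the sum vanishes, which means that $\ell\perp K$. We deform the sphere of eigenfunctions into the half-space $(\ell,\cdot)>0$.

By (\ref{semicont}) and compactness, $S^3$ is covered by finitely many open balls, with centers $y_i\in S^3$ and radii $\rho_i$, such that $H(y_i)\leq H(x)$ for every unit vector $x$ in the closure of the $i$th ball. Using Lemma~\ref{relationlemma}, choose $\psi_i\in H(y_i)$ with $(\ell,\psi_i)>0$. Put
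\[ \psi(x)=\sum_i\max\{0,\,\rho_i^2-|x-y_i|^2\}\,\psi_i,\qquad f_{x,t}=x+t\psi(x). \]
The map $\psi$ is Lipschitz and semialgebraic on $S^3$, and $(\ell,f_{x,t})>0$ for all $t>0$.

Fix a unit vector $x'$. Near $x'$, the only balls that contribute to $\psi$ are those whose closure contains $x'$. So for $(x,t)$ close to $(x',0)$ the function $f_{x,t}$ lies in $H(x')$, and it has the same sign as $x'$ on $\supp x'$. By Lemma~\ref{admissiblelemma} it is admissible. By compactness there is an $\varepsilon>0$ such that $f_{x,t}$ is admissible for all $x\in S^3$ and $0\leq t\leq\varepsilon$. We shall verify the following statement afterwards.

\begin{claim}\label{dimclaim}
If $\varepsilon$ is small enough, then the set of those $(x,t)\in S^3\times[0,\varepsilon]$ for which $f_{x,t}$ is split has dimension at most 2.
\end{claim}

Given the claim, Lemma~\ref{homotopylemma} applies to this family. At $t=0$ we have the selection $s$ of Lemma~\ref{oddlemma}. At $t=\varepsilon$ we have the selection
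\[ w_1(x)=r(\ell,f_{x,\varepsilon}). \]
By (\ref{retract}) all the values of $w_1$ lie in the simplex $Y(\ell)$, so $\gamma_e\circ w_1$ has degree zero. Hence $\deg\Phi=0$, contradicting Lemma~\ref{oddlemma}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{dimclaim}]
A split admissible function vanishes on the spine of a book, and there are finitely many books. Let us fix one, with spine $S$ and plane $K_0$. By Claim~\ref{bookclaim}, the space of functions vanishing on $S$ meets $K$ exactly in $K_0$. So there is a linear projection $\Pi:\R^V\to K$ that maps this space into $K_0$.

Define $F_t:K\to K$ by $F_t(0)=0$ and
\[ F_t(x)=x+t\,|x|\,\Pi\psi(x/|x|). \]
The second term is $t$ times a fixed Lipschitz map, so $F_t$ is injective for small $t$. It is also semialgebraic and positively homogeneous. Therefore $F_t^{-1}(K_0)$ is a cone of dimension at most 2, and it meets $S^3$ in a set of dimension at most 1. This set contains every unit vector $x$ for which $f_{x,t}$ vanishes on $S$. Letting $t$ vary adds at most one dimension.
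\end{proof}

Let us see what Lemma~\ref{nocrossing} says about the drawing. Taking $N(\ell)$ empty, we find that no $u(v)$ is zero and no edge has antipodal ends. So the drawing is defined. Taking both $P(\ell)$ and $N(\ell)$ non-empty, we find that disjoint closed cells of $G$ have disjoint images. It remains to consider two edges $ab$ and $ac$. Their arcs start at the same point and are shorter than $\pi$. They can only meet again if one is contained in the other. In that case $b$ lies on the arc $ac$, or $c$ lies on the arc $ab$, and both have already been excluded. Thus the drawing is an embedding.

Extend $u$ linearly over the edges. The drawing is the radial projection of this map, and $\gamma_u(w)=\sum_vw(v)u(v)$.

\begin{lemma}
For any two disjoint cycles $C$ and $D$ we have $\lk_u(C,D)=0$.
\end{lemma}

\begin{proof}
Choose vectors $z(v)\in\R^4$ close to the vectors $u(v)$, such that any four of them are linearly independent. On $\Sigma=C*D$ let $\xi(w)$ be the unit vector in the direction of $\sum_vw(v)z(v)$. Since $\gamma_u$ does not vanish on the compact set $Y$, we have $\langle\xi(w),\gamma_u(w)\rangle>0$ on $\Sigma$ if the $z(v)$ are close enough to the $u(v)$. So $\xi$ is homotopic to $\gamma_u|_\Sigma$, and by (\ref{linking}) its degree is $\pm\lk_u(C,D)$.

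Now regard $\xi(w)$ as an eigenfunction, and consider the family $f_{w,t}=\xi(w)$ on $\Sigma\times[0,1]$. The map $\xi$ is injective on each simplex of $\Sigma$, and the split unit vectors lie on finitely many great circles. So the parameters $(w,t)$ for which $f_{w,t}$ is split form a set of dimension at most 2.

We have $(w,\xi(w))=\langle\gamma_u(w),\xi(w)\rangle>0$. Hence there are two selections,
\[ w_0(w)=r(w,\xi(w))\qquad\mbox{and}\qquad w_1(w)=s(\xi(w)). \]
By (\ref{retract}) the points $w_0(w)$ and $w$ both lie in the simplex $Y(w)$. So $w_0$ is homotopic to the inclusion of $\Sigma$ in $Y$, and $\deg(\gamma_e\circ w_0)=\pm\lk_e(C,D)=0$. On the other hand $\gamma_e\circ w_1=\Phi\circ\xi$. Lemma~\ref{homotopylemma} now gives
\[ 0=\deg\Phi\cdot\deg\xi=\pm\deg\Phi\cdot\lk_u(C,D). \]
As $\deg\Phi$ is odd, the linking number is zero.
\end{proof}

The drawing is therefore a linkless embedding, and Theorem~\ref{mainthm} is proved.

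\section{Proof of Theorem~\ref{tuttethm}}\label{tuttesec}

Let $G^+$ be obtained from $G$ by adding a vertex $o$ adjacent to the four vertices of $Q$. This graph is 4-connected. We shall realize the spring drawing as a part of a nullspace drawing of $G^+$.

\begin{claim}
The graph $G^+$ has a linkless embedding.
\end{claim}

\begin{proof}
We use the clique sum theorem of van der Holst, Lov\'asz and Schrijver \cite{HLS}. It concerns a graph $F$ obtained by gluing $F_1$ and $F_2$ along a clique $Q$, with $k=\max\{\mu(F_1),\mu(F_2)\}$. If $\mu(F)>k$, then one can contract two or three components of $F-Q$ so that, together with $Q$, they form $K_{k+3}$ with the edges of a triangle removed.

Here $G^+$ is glued from $G$ and $K_5$, so $k=4$ and the resulting graph would have seven vertices. But $|Q|=4$, and $G^+-Q$ has only two components. Hence $\mu(G^+)\leq4$.
\end{proof}

Let $W=V\setminus Q$ and $Q^+=Q\cup\{o\}$. Let $A$ be the $W\times W$ block of the weighted Laplacian of $G$, which is positive definite. Let $B$ be its $W\times Q$ block, extended by a zero column for $o$. With $J$ the $5\times5$ matrix of ones, put
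\[ M=\begin{pmatrix}A&B\\ B^T&B^TA^{-1}B-tJ\end{pmatrix}. \]
For large $t$ all the entries of the last block are negative. Since $Q^+$ is a clique, $M$ is then a Schr\"odinger operator on $G^+$. The Schur complement of $A$ in $M$ is $-tJ$. So $M$ has one negative eigenvalue and a 4-dimensional kernel. The kernel consists of the functions that sum to zero on $Q^+$ and are harmonic on $W$.

For $q\in Q$, let $x_q$ be the element of the kernel that equals $1$ at $q$, $-1$ at $o$, and $0$ on the rest of $Q$. These four functions form a basis. On $V$ they are the barycentric coordinates of the spring drawing with respect to the tetrahedron, because those coordinates are harmonic on $W$ and take the same values on $Q$.

Thus $u$ maps $V$ into the affine hyperplane $\sum_qx_q=1$, and there it reproduces the spring drawing. Radial projection is a homeomorphism from this hyperplane to an open hemisphere of $S^3$, and it carries segments to shortest arcs. By Theorem~\ref{mainthm} the nullspace drawing of $G^+$ is a linkless embedding. Hence so is its restriction to $G$, and this proves Theorem~\ref{tuttethm}.

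\end{document}
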